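\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{re}{Remark}
\newenvironment{rem}{\begin{re}\rm}{\end{re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Simultaneous separation for the quantum\\ Neumann and Chaplygin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsiganov showed that the Hamilton--Jacobi equations of the Neumann and Chaplygin systems on the sphere separate in the same variables. We prove the corresponding statement for the Schr\"odinger equations, with three inverse square terms allowed in the potentials. A Fourier--Bessel transform factorizes a complete system of eigenfunctions of each Hamiltonian, and we determine exactly which solutions of the separated equations occur. For one quantization of the Chaplygin system the whole spectrum consists of sums of two Mathieu characteristic values. A limit of this formula expresses the spectrum of a quartic oscillator on the plane through that of the one-dimensional anharmonic oscillator.
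\end{abstract}

\section{Introduction}
The Neumann and Chaplygin systems are defined on the unit sphere by the Hamiltonians
\[
H=J_1^2+J_2^2+J_3^2+\sum_{k=1}^3a_kx_k^2,\qquad
\tilde H=J_1^2+J_2^2+2J_3^2-2b(x_1^2-x_2^2),
\]
where $J$ is the angular momentum. The first system separates in elliptic coordinates, both in classical \cite{neu} and in quantum mechanics \cite{bt,mac}. The second has an integral of degree four in the momenta, and its classical variables of separation depend on the momenta \cite{ch}. An $R$-matrix description of a family containing it is given in \cite{kt}. It differs from the Goryachev--Chaplygin top, which has a cubic integral and a well-known quantum separation \cite{skl}.

In \cite{ts} Tsiganov proved that for $b=(a_2-a_1)/2$ Chaplygin's variables are the image of the elliptic coordinates under a B\"acklund transformation. They therefore separate both Hamilton--Jacobi equations, also after Rosochatius terms are added (see also \cite{gkt}). He remarked that this separation is a good candidate for quantization. The later developments known to us, such as \cite{ts15,ts17}, concern classical mechanics.

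Here we carry out the quantization. Our main result is Proposition~\ref{main}. It reduces the spectral problem of each system to one ordinary differential equation, of order two for $H$ and of order four for $\tilde H$. The criterion is necessary and sufficient, and it gives the multiplicities and the eigenfunctions. As a consequence, the spectrum of $\tilde H+3/(4x_3^2)$ on a hemisphere consists exactly of the numbers
\[
\mathsf a_m+\mathsf a_{m'}-\tfrac14,\qquad \mathsf b_m+\mathsf b_{m'}-\tfrac14,\qquad m<m',\quad m\equiv m'\pmod 2,
\]
where $\mathsf a_m,\mathsf b_m$ are the Mathieu characteristic values with parameter $q=b/2$. The added term is of order $\hbar^2$, so this operator is a quantization of the original Chaplygin system.

The variables and the classical separated relations that we use come from \cite{ch,gkt,ts}. For the Neumann system without singular terms, the factorization is essentially contained in the integral equations of M\"oglich and Malurkar for ellipsoidal wave functions \cite{ars}. Separation after a Fourier transform was used for other equations in \cite{ls}. Other two-dimensional spectra built from one-dimensional levels have been obtained by supersymmetric intertwining \cite{inv}. To our knowledge, the results on the quantum Chaplygin system and on the quartic oscillator are new.

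Section 2 constructs the transform and derives the separated equations. Section 3 recovers eigenfunctions from their solutions and proves the main result. Section 4 treats the two exactly solvable cases.

\subsection{Separation of variables in the Schr\"odinger equation}
When the classical variables of separation depend on the momenta, the change of variables becomes an integral transform $\mathcal S$ \cite{skl}. For two degrees of freedom one wants eigenfunctions $f$ with
\[
(\mathcal Sf)(s_1,s_2)=Q(s_1)\,Q(s_2),\qquad \Phi(s,\partial_s;E)\,Q=\kappa\,Q,
\]
where $E$ is the energy and $\kappa$ is a separation constant.

There are two tasks. The direct one is to find $\mathcal S$ and $\Phi$, including the quantum corrections. The inverse one is to decide which solutions $Q$ come from eigenfunctions, and to show that no eigenfunction is lost. We put $\hbar=1$ throughout.

\section{Direct method}
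Let $J=-\ii\,x\times\nabla$. Fix $a_1<a_2<a_3$ and real numbers $d_1,d_2,d_3>0$, and put
\[
b=\frac{a_2-a_1}2,\qquad s_0=\frac{a_1+a_2}2-a_3,\qquad c_k=\frac{(d_k-1)(d_k-3)}4,
\]
\[
\delta=\frac{d_1+d_2}2,\qquad \gamma=\frac{d_3}2-1 .
\]
Thus $s_0<-b<0$, $\gamma>-1$ and $c_3=\gamma^2-\frac14$. We consider the operators
\begin{align}
H&=J_1^2+J_2^2+J_3^2+\sum_{k=1}^3\Bigl(a_kx_k^2+\frac{c_k}{x_k^2}\Bigr),\label{HN}\\
\tilde H&=J_1^2+J_2^2+2J_3^2-2b(x_1^2-x_2^2)+(2-x_3^2)\Bigl(\frac{c_1}{x_1^2}+\frac{c_2}{x_2^2}\Bigr)+\frac{c_3}{x_3^2}\label{HC}
\end{align}
in $L^2$ of the octant $x_k>0$ of $\mathbb S^2$. They act on the functions
\[
\psi=f(x_1,x_2)\prod_{k=1}^3x_k^{(d_k-1)/2},\qquad f\in\mathcal C,
\]
where $\mathcal C$ is the space of smooth functions on the closed unit disc $\mathbb D$ that are even in $x_1$ and in $x_2$. The eight choices $d_k\in\{1,3\}$ have $c_k=0$. They give the eight parity sectors of the Neumann and Chaplygin Hamiltonians on the whole sphere.

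We use the notation
\[
\rho=x_1^2+x_2^2,\qquad z=1-\rho=x_3^2,\qquad V=b(x_1^2-x_2^2),
\]
\[
\Delta_k=\partial_{x_k}^2+\frac{d_k-1}{x_k}\,\partial_{x_k},\qquad N_k=x_k\partial_{x_k}+\frac{d_k}2\qquad(k=1,2),
\]
\[
\Delta=\Delta_1+\Delta_2,\qquad N=N_1+N_2,\qquad G=b(N_1-N_2).
\]
Note that $[\Delta_k,x_k^2]=4N_k$. Products of symbols always mean compositions of operators. Put
\[
\Lambda_\mu=(N+\mu)^2-\Delta,\qquad M=(N-1)^2-\rho\Delta=(N+1)^2-\Delta\rho .
\]
The operator $M$ involves only the polar angle, and it commutes with $\rho$ and $\Delta$. In terms of $f$ the Hamiltonians are
\begin{equation}\label{Hf}
H=\Lambda_\gamma+s_0\rho-V+a_3-\tfrac14,\qquad \tilde H=\Lambda_\gamma+M-2V-\tfrac14 .
\end{equation}
Differentiation also gives
\begin{equation}\label{gauge}
\Lambda_\eta\,z^\mu=z^\mu\Bigl(\Lambda_{\eta+2\mu}-\frac{4\mu(\mu+\eta)}z\Bigr).
\end{equation}

\subsection{Regularity of the eigenfunctions}
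Let $dm=|x_1|^{d_1-1}|x_2|^{d_2-1}dx_1dx_2$. For $\mu>-1$ let $\|\cdot\|_\mu$ be the norm of $L^2(\mathbb D,z^\mu dm)$. The norm of $\psi$ is a constant multiple of $\|f\|_\gamma$.

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$ in $x_1^2,x_2^2$. The operators $\Lambda_\mu$ and $M$ are symmetric and nonnegative on $\mathcal C$ for $\|\cdot\|_\mu$, and they preserve $\mathcal P_n$. Looking at the top degree, we see that
\begin{equation}\label{eig}
\Lambda_\mu=(2n+\delta+\mu)^2\quad\mbox{on}\quad\mathcal P_n\ominus\mathcal P_{n-1}.
\end{equation}
By Markov's inequality, $|\nabla p|\le Cn^2\sup|p|$ on $\mathbb D$ for $p\in\mathcal P_n$. Hence $|p|\ge\frac12\sup|p|$ within distance of order $n^{-2}$ from a maximum point, and
\begin{equation}\label{markov}
\|p\|_{C^k(\mathbb D)}\le C_k(1+n)^{C_k}\|p\|_\mu,\qquad p\in\mathcal P_n .
\end{equation}

The potentials in (\ref{Hf}) are bounded. So $H$ and $\tilde H$ are essentially self-adjoint on $\mathcal C$ and have compact resolvents. Let $f$ be an eigenfunction of either closure, and let $\pi_n$ be the projection onto $\mathcal P_n^\perp$. Since the potentials belong to $\mathcal P_1$, projecting the eigenvalue equation gives
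\[
(4n^2-C)\,\|\pi_nf\|_\gamma\le C\,\|\pi_{n-1}f\|_\gamma .
\]
Thus $\|\pi_nf\|_\gamma$ decays faster than any exponential. On a compact subset of $\mathbb C^2$ we have $|p|\le C^n\sup_{\mathbb D}|p|$ for $p\in\mathcal P_n$. With (\ref{markov}) this shows that \emph{every eigenfunction $f$ extends to an entire function}. In particular $f\in\mathcal C$.

\subsection{Variables of separation}
Classically, let $y_1,y_2$ be the momenta conjugate to the coordinates $x_1,x_2$ on a hemisphere. Then $J_1^2=x_3^2y_2^2$ and $J_2^2=x_3^2y_1^2$, and Chaplygin's variables $s_{1,2}$ are determined by
\[
S=s_1+s_2=y_1^2+y_2^2,\qquad \Pi=s_1s_2=b(y_2^2-y_1^2)-b^2 .
\]
Equivalently,
\begin{equation}\label{ys}
y_1^2=-\frac{(s_1-b)(s_2-b)}{2b},\qquad y_2^2=\frac{(s_1+b)(s_2+b)}{2b}.
\end{equation}
The $v$-variables of \cite{ts} are $v_i=(a_1+a_2)/2-s_i$. So they are elliptic coordinates in the plane of the momenta, which suggests the transform
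\begin{equation}\label{tr}
(\mathcal S_\mu f)(y)=\int_{\mathbb D}j_{d_1}(x_1y_1)\,j_{d_2}(x_2y_2)\,z^\mu f\,dm,\qquad
j_d(t)=\sum_{n\ge0}\frac{(-t^2/4)^n}{n!\,(d/2)_n}.
\end{equation}
Here $j_1(t)=\cos t$, $j_3(t)=t^{-1}\sin t$, and in general
\begin{equation}\label{jb}
|j_d(t)|\le C(1+|t|)^{1/2}e^{|\im t|}.
\end{equation}
The function $\mathcal S_\mu f$ is entire in $y_1^2,y_2^2$, so it is a symmetric entire function of $s_1,s_2$. Its Taylor coefficients are nonzero multiples of the moments of $g=z^\mu f$, so $\mathcal S_\mu$ is injective.

We regard $g\,dm$ as a functional on $\mathcal C$ and let differential operators act on it by transposition. The transform then sends
\[
x_k^2\mapsto-\Delta_k^y,\qquad \Delta_k\mapsto-y_k^2,\qquad N_k\mapsto-N_k^y,
\]
where the superscript means the same operator in the variables $y$. We denote an operator and its image by the same symbol. For example, $S=-\Delta$ and $\Pi=b(\Delta_1-\Delta_2)-b^2$.

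Introduce the ordinary differential operators
\begin{align*}
T&=4(s^2-b^2)\,\partial_s^2+2\bigl(d_1(s+b)+d_2(s-b)\bigr)\partial_s+(\delta-1)^2,\\
W&=2(s^2-b^2)\,\partial_s+\tfrac12\bigl(d_1(s+b)+d_2(s-b)\bigr),\qquad D=T+s .
\end{align*}
A subscript $i$ on such an operator means that it acts in $s_i$. On $(s-b)^m(s+b)^n$ the operators $T$ and $W$ act as multiplication by
\[
(2m+2n+\delta-1)^2+\frac{2b}{s-b}\,2m(2m+d_1-2)-\frac{2b}{s+b}\,2n(2n+d_2-2)
\]
and by $(2m+d_1/2)(s+b)+(2n+d_2/2)(s-b)$, respectively. Apply this to the monomials $y_1^{2m}y_2^{2n}$, which determine a differential operator. Using (\ref{ys}), we get
\[
T_1=(N^y-1)^2-(s_2-b)\Delta_1^y-(s_2+b)\Delta_2^y=(N+1)^2-V+s_2\rho .
\]
Since $s_2=S-s_1$, this formula and the one for $W$ take the form
\begin{equation}\label{basic}
T_i=\sigma-s_i\rho,\qquad D_i=\sigma+s_iz,\qquad W_i=-s_iN-G,\qquad\sigma=M-V .
\end{equation}
We shall also need
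\begin{equation}\label{comm}
[\sigma,z]=0,\qquad[\sigma,S]=-4G,\qquad\sigma-S\rho=(N+1)^2-V .
\end{equation}

\subsection{Separated equations}
Put $\mathcal E=E+\frac14$.

For the Neumann system take $\mu=\gamma$. By (\ref{gauge}), the equation $Hf=Ef$ is equivalent to $Lg=0$ for $g=z^\mu f$, where
\[
L=\Lambda_{-\gamma}+s_0\rho-V+a_3-\mathcal E .
\]
Define
\begin{equation}\label{PhiN}
\Phi=(s-s_0)\,T+d_3W+s^2+(\gamma^2-1+a_3-\mathcal E)\,s .
\end{equation}
We have $s_i^2=s_iS-\Pi$, so $s_iT_i=s_i(\sigma-S\rho)+\Pi\rho$. Also $(N-\gamma)^2=(N+1)^2-d_3N+\gamma^2-1$. Therefore (\ref{basic}) and (\ref{comm}) give
\begin{equation}\label{LKN}
\Phi_i=s_iL+K,\qquad K=-s_0\sigma-d_3G-\Pi z .
\end{equation}

For the Chaplygin system take $\mu=(\gamma-1)/2$. By (\ref{gauge}), the equation $\tilde Hf=Ef$ is equivalent to $\tilde Lg=0$, where
\[
\tilde L=z\,(\Lambda_1+M-2V-\mathcal E)+\gamma^2-1 .
\]
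Define
\begin{equation}\label{PhiC}
\tilde\Phi=D^2-\mathcal ED+(\gamma^2-1)\,s .
\end{equation}
From (\ref{basic}) and (\ref{comm}),
\begin{align*}
D_1+D_2&=2\sigma+Sz=\Lambda_1+M-2V,\\
D_1D_2&=D_1\sigma+s_2D_1z=\sigma^2+S\sigma z+\Pi z^2 .
\end{align*}
Writing $D_i^2=D_i(D_1+D_2)-D_1D_2$, we find
\begin{equation}\label{LKC}
\tilde\Phi_i=s_i\tilde L+\tilde K,\qquad\tilde K=\sigma^2-\mathcal E\sigma-4Gz-\Pi z^2 .
\end{equation}

It remains to check the behaviour at the equator. Each of $L,K,\tilde L,\tilde K$, acting pointwise, preserves the corresponding space $z^\mu\mathcal C$. For $L$ and $\tilde L$ this follows from (\ref{gauge}). For $\tilde K$ it holds because $\sigma$ commutes with $z$, while $G$ and $\Pi$ have orders one and two. In $Kz^\gamma f$ the only terms outside $z^\gamma\mathcal C$ are $2\gamma d_3Vz^{\gamma-1}f$ and $-4\gamma(\gamma+1)Vz^{\gamma-1}f$, and they cancel.

So each of these operators $P$ satisfies $Pz^\mu=z^\mu P'$, where $P'$ preserves $\mathcal C$ and is polynomial in $\gamma$. Let $P^t$ be the formal transpose with respect to $dm$. For fixed $f,\varphi\in\mathcal C$ the identity
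\[
\int_{\mathbb D}z^\mu(P'f)\,\varphi\,dm=\int_{\mathbb D}z^\mu f\,(P^t\varphi)\,dm
\]
holds for large $\gamma$ by integration by parts. Both sides are analytic in $\gamma>-1$, so it holds for all such $\gamma$. Hence the pointwise action coincides with the action by transposition.

From now on $H,\Phi,\mu$ denote the data of either system, unless we specify one. We have $\Phi_1-\Phi_2=(s_1-s_2)L$, and $\Phi_1=K$ on the kernel of $L$. Since $\Phi_1$ commutes with $\Phi_2$, we have proved the following.

\begin{prop}\label{direct}
Let $f\in\mathcal C$ and $F=\mathcal S_\mu f$. Then $Hf=Ef$ if and only if $\Phi_1F=\Phi_2F$. The image under $\mathcal S_\mu$ of the eigenspace with eigenvalue $E$ is invariant under $\Phi_1$.
\end{prop}

\section{Inverse method}
We now determine which products $Q(s_1)Q(s_2)$ lie in the image of $\mathcal S_\mu$. Put $\nu=\delta+\mu>-1$.

\subsection{Admissible functions}
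Let $\mathcal O_\nu$ be the space of smooth functions that have, as $r\to+\infty$, a termwise differentiable asymptotic expansion
\begin{equation}\label{as}
w(r)\sim r^{-\nu-1/2}\sum_{j\ge0}\bigl(\alpha_je^{\ii r}+\beta_je^{-\ii r}\bigr)r^{-j}.
\end{equation}
The model is the Bessel function $r^{-\nu}J_\nu(r)$. If $\chi$ is analytic at $0$, then $\mathcal O_\nu$ is preserved by multiplication by $\chi(r^{-2})$ and by the substitution $r^2\to r^2+\chi(r^{-2})$.

We call an entire function $Q(s)$ \emph{$\nu$-admissible} if $Q(r^2)$ belongs to $\mathcal O_\nu$ and has exponential type at most $1$ in $r$. By the Phragm\'en--Lindel\"of theorem \cite{boas}, such a function satisfies
\begin{equation}\label{PL}
|Q(r^2)|\le C(1+|r|)^{-\nu-1/2}e^{|\im r|},\qquad r\in\mathbb C .
\end{equation}

The two leading coefficients of an admissible function are related by
\begin{equation}\label{ab}
\beta_0=e^{\ii\pi(\nu+1/2)}\alpha_0 .
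\end{equation}
Indeed, $h(r)=(r+\ii)^{\nu+1/2}e^{\ii r}Q(r^2)$ is bounded and holomorphic in the upper half-plane. The function $h(r)+h(r+\pi/2)$ tends to $2\beta_0$ at $+\infty$ and to $2e^{\ii\pi(\nu+1/2)}\alpha_0$ at $-\infty$. By Lindel\"of's theorem these limits are equal.

\begin{prop}\label{inv}
{\rm(a)} If $f\in\mathcal C$, then $(\mathcal S_\mu f)(r\omega)\in\mathcal O_\nu$ for every real unit vector $\omega$.

{\rm(b)} If $Q$ is $\nu$-admissible, then $Q(s_1)Q(s_2)=\mathcal S_\mu f$ for a unique $f\in\mathcal C$.
\end{prop}

Both parts use the operator
\[
B=(r\partial_r+\nu)^2+r^2,\qquad r=|y|,
\]
which acts on the kernel of (\ref{tr}) in the same way as $\Lambda_\mu$. We have
\[
r^{\nu+1/2}B\,r^{-\nu-1/2}=r^2(\partial_r^2+1)+\tfrac14,
\]
so $B$ preserves $\mathcal O_\nu$.

\medskip\noindent\emph{Proof of} (a). Let $F=\mathcal S_\mu f$. By (\ref{jb}), $B^lF=\mathcal S_\mu\Lambda_\mu^lf=O(r)$ for every $l\ge0$. Hence the functions $w_l=r^{\nu+1/2}(B^lF)(r\omega)$ are all $O(r^R)$ with one non-integer $R$, and
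\[
w_l''+w_l=r^{-2}\bigl(w_{l+1}-\tfrac14w_l\bigr).
\]
Variation of constants gives $w_l=O(1+r^{R-1})$ for all $l$. After finitely many such steps all the $w_l$ are bounded. Then, with constants depending on $l$,
\[
w_l(r)=\alpha e^{\ii r}+\beta e^{-\ii r}+\int_r^\infty\frac{\sin(t-r)}{t^2}\bigl(w_{l+1}(t)-\tfrac14w_l(t)\bigr)dt .
\]
Suppose that all the $w_l$ have expansions in $e^{\pm\ii r}r^{-j}$ with remainder $O(r^{-n})$. Inserting them in the integral gives expansions with remainder $O(r^{-n-1})$, so complete expansions exist by induction. Expansions of $w_l'$ follow by differentiating this formula, and those of higher derivatives follow from the equation.

\medskip\noindent\emph{Proof of} (b). Let $F=Q(s_1)Q(s_2)$, which is entire in $y_1^2,y_2^2$. By (\ref{ys}),
\[
\bigl(\sqrt{s_1+b}\pm\sqrt{s_2+b}\,\bigr)^2=y_1^2+\bigl(y_2\pm\sqrt{2b}\,\bigr)^2 .
\]
Since $|\im\sqrt{\zeta_1^2+\zeta_2^2}\,|\le|\im\zeta|$ for $\zeta\in\mathbb C^2$, it follows that
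\[
|\im\sqrt{s_1+b}\,|+|\im\sqrt{s_2+b}\,|\le|\im y| .
\]
The difference $|\im\sqrt{s+b}\,|-|\im\sqrt s\,|$ is bounded, so (\ref{PL}) gives $|F(y)|\le C(1+|y|)^Ce^{|\im y|}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{hor}, $F$ is the ordinary Fourier transform of a distribution supported in $\mathbb D$. The same then holds for each $B^lF$. Call the corresponding distribution $g_l$.

On a real ray $y=r\omega$ with large $r$ we label the roots so that
\begin{equation}\label{ray}
s_1=b(\omega_2^2-\omega_1^2)+O(r^{-2}),\qquad s_2=r^2-s_1,
\end{equation}
with $s_1$ analytic in $\omega$ and $r^{-2}$. Thus $F(r\omega)\in\mathcal O_\nu$ uniformly in $\omega$, and $B^lF=O(1+|y|)$ on $\mathbb R^2$ for every $l$. So every $g_l$ has order at most $4$. As $\mathbb D$ is convex, $|g_l(p)|\le C_l\|p\|_{C^4(\mathbb D)}$ \cite[Theorem 2.3.10]{hor}.

Next we pass from cosines to the kernel of (\ref{tr}). Let $A$ be the operator that multiplies $x_1^{2n_1}x_2^{2n_2}$ by $\prod_k(d_k/2)_{n_k}/(1/2)_{n_k}$, and define $\ell(p)=g_0(Ap)$ on even polynomials. Applying $\ell$ termwise to the kernel gives $F$. Consequently
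\[
\ell(\Lambda_\mu^lp)=g_l(Ap).
\]
For an integer $m>d_k/2$ we have
\[
\frac{(d_k/2)_n}{(1/2)_n}=\frac{(d_k/2)_n}{(m+1/2)_n}\cdot\frac{(n+1/2)_m}{(1/2)_m}.
\]
The first factor is the $n$-th moment of a beta distribution on $[0,1]$, and the second is a polynomial in $n$. So $A$ is a differential operator composed with an average over contractions $x_k\to\sqrt{t_k}\,x_k$, which preserve $\mathbb D$. Therefore
\[
|\ell(\Lambda_\mu^lp)|\le C_l\|p\|_{C^{k_0}(\mathbb D)},
\]
where $k_0$ does not depend on $l$.

Choose real orthonormal bases of the spaces $\mathcal P_n\ominus\mathcal P_{n-1}$ for $\|\cdot\|_\mu$. By (\ref{eig}) and (\ref{markov}), a basis element $p$ of degree $n\ge1$ satisfies $|\ell(p)|\le C_l\,n^{C-2l}$ for all $l$. Hence the series
\begin{equation}\label{series}
f=\sum_p\ell(p)\,p
\end{equation}
converges in $\mathcal C$. The functionals $z^\mu f\,dm$ and $\ell$ agree on even polynomials, so $\mathcal S_\mu f=F$. \hfill$\square$

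\subsection{Neumann and Chaplygin systems}
We can now state the main result.

\begin{prop}\label{main}
For all $d_1,d_2,d_3>0$ the Hamiltonians {\rm(\ref{HN})} and {\rm(\ref{HC})} are simultaneously separable in the variables {\rm(\ref{ys})}. More precisely, take $\mu=\gamma$ and the operator {\rm(\ref{PhiN})} for the first, and $\mu=(\gamma-1)/2$ and the operator {\rm(\ref{PhiC})} for the second. Let $\Sigma$ be the set of pairs $(E,\kappa)\in\mathbb C^2$ for which
\begin{equation}\label{sep}
\Phi\,Q=\kappa\,Q
\end{equation}
has a nonzero $(\delta+\mu)$-admissible solution. Then:
\begin{enumerate}
\item $\Sigma\subset\mathbb R^2$, and for each pair in $\Sigma$ this solution is unique up to a factor.
\item For each pair there is an eigenfunction $f_{E,\kappa}$ with eigenvalue $E$ such that
\[
\mathcal S_\mu f_{E,\kappa}=Q(s_1)\,Q(s_2).
\]
\item For fixed $E$ the functions $f_{E,\kappa}$ form a basis of the eigenspace. Thus the spectrum, with multiplicities, is the projection of $\Sigma$ to the first coordinate.
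\end{enumerate}
\end{prop}

Statement 2 follows at once from Propositions \ref{direct} and \ref{inv}(b), and (\ref{series}) expresses $f_{E,\kappa}$ through the Taylor coefficients of $Q$. We prove the rest in three steps.

\medskip\noindent\emph{Uniqueness.} Suppose that (\ref{sep}) has two independent admissible solutions. Then it has a nonzero one with $\alpha_0=0$. By (\ref{ab}) also $\beta_0=0$, so this solution $Q$ is $(\nu+1)$-admissible. Proposition \ref{inv}(b), applied with $\mu+1$, shows that the corresponding eigenfunction $f\ne0$ belongs to $z\,\mathcal C$.

Since $f$ is analytic, $f=z^jf_j$, where $j\ge1$ and $f_j$ is analytic near the circle $z=0$ and not identically zero on it. By (\ref{Hf}) and (\ref{gauge}),
\[
0=(H-E)f=-4j(j+\gamma)\,z^{j-1}f_j+O(z^j).
\]
This is impossible, because $j+\gamma>0$.

\medskip\noindent\emph{Diagonalization.} Let $w=(b-s)^{d_1/2-1}(b+s)^{d_2/2-1}$. Then
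\[
T=-4w^{-1}\partial_s\,(b^2-s^2)\,w\,\partial_s+(\delta-1)^2 .
\]
For real $E$ the operator (\ref{PhiC}) is therefore symmetric on smooth functions on $[-b,b]$ with the weight $w$. The operator (\ref{PhiN}) is symmetric with the weight $(s-s_0)^\gamma w$. For a pair in $\Sigma$ the number $E$ is real by statement 2, so $\kappa$ is real too.

The image of an eigenspace under $\mathcal S_\mu$ is finite-dimensional and consists of entire functions. It embeds into $L^2([-b,b]^2)$ with the product weight. By Proposition \ref{direct} it is invariant under the symmetric operator $\Phi_1$. So it has a basis of functions $F$ with
\[
\Phi_1F=\Phi_2F=\kappa F .
\]

\medskip\noindent\emph{Factorization.} Such an $F$ is a symmetric tensor over the finite-dimensional space of entire solutions of (\ref{sep}). Hence
\[
F=\sum_{k=1}^nQ_k(s_1)\,Q_k(s_2)
\]
with linearly independent entire solutions $Q_k$. Choose $t_1,\dots,t_n\in(-b,b)$ with $\det Q_k(t_j)\ne0$.

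Each $Q_k(s)$ is a linear combination of the functions $F(t_j,s)$. At these points (\ref{ys}) gives $|y|^2\le|s|+b$. So $Q_k(r^2)$ has exponential type at most $1$, by (\ref{jb}).

Now take $n$ real rays along which $s_1\to t_j$, and parametrize each of them by $\sqrt{s_2}$. By Proposition \ref{inv}(a) and (\ref{ray}), the values of $F$ on these rays belong to $\mathcal O_\nu$. They determine the $Q_k(s_2)$ through a linear system whose matrix is analytic in $1/s_2$ and invertible at $s_2=\infty$. So every $Q_k$ is admissible, and uniqueness forces $n=1$.

Thus the $f_{E,\kappa}$ span the eigenspace. They are linearly independent, because their transforms are eigenvectors of $\Phi_1$ with distinct eigenvalues. \hfill$\square$

\begin{rem}
At $c_k=0$ the classical limit of $D$ is $4(b^2-s^2)p_s^2+s$. The separated relation of \cite{ts} for the Chaplygin system reads $2D=\tilde H_1\pm\sqrt{\tilde H_2}$, where $\tilde H_1$ is the Hamiltonian and $\tilde H_2$ is the quartic integral. So $\kappa$ corresponds to $(\tilde H_2-\tilde H_1^2)/4$. The last term of (\ref{PhiC}) equals $(c_3-\frac34)s$, and it survives at $c_3=0$ as a quantum correction. The classical splitting into two second order equations takes place at $c_3=\frac34$ instead.
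\end{rem}

\section{Two exactly solvable systems}
In this section $d_3=4$, so that $\gamma=1$ and $c_3=\frac34$.

\subsection{Chaplygin system and Mathieu functions}
Here $\tilde\Phi=D^2-\mathcal ED$, $\mu=0$ and $\nu=\delta$. Put $s=b\cos2\tau$ and multiply functions by $(\sin\tau)^{(d_1-1)/2}(\cos\tau)^{(d_2-1)/2}$. Then $D$ becomes
\begin{equation}\label{math}
-\partial_\tau^2+\frac{c_1}{\sin^2\tau}+\frac{c_2}{\cos^2\tau}+b\cos2\tau,\qquad0<\tau<\frac\pi2 .
\end{equation}
The operator $T$ is diagonal in the Jacobi polynomials. As in Section 2.1, it follows that $D$ is essentially self-adjoint on polynomials in $s$, with compact resolvent and entire eigenfunctions $\varphi_i(s)$. Its eigenvalues $\lambda_0<\lambda_1<\dots$ are simple, because the exponents at $s=b$ are $0$ and $1-d_1/2<1$.

In the variable $r=\sqrt s$ the equation $D\varphi=\lambda\varphi$ has an irregular singular point of rank one at infinity. Its formal solutions are $r^{1/2-\delta}e^{\pm\ii r}(1+O(r^{-1}))$. By the standard theory \cite[Chapter 7]{olv}, they are the asymptotic expansions of fundamental systems in sectors that cover a neighbourhood of infinity. So $\varphi_i$ is $(\delta-1)$-admissible, with $(\alpha_0,\beta_0)\ne(0,0)$. By (\ref{ab}) we may normalize all the $\varphi_i$ by $\alpha_0=1$, and they then have the same $\beta_0$.

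The entire solutions of $\tilde\Phi Q=\kappa Q$ form a finite-dimensional space on which $D$ acts as a symmetric operator. This space is therefore spanned by the $\varphi_i$ with
\[
\lambda_i^2-\mathcal E\lambda_i=\kappa,
\]
and there are at most two of them. A combination of the $\varphi_i$ is $\delta$-admissible exactly when its leading terms cancel. So a nonzero admissible solution exists if and only if there are two such indices $i<j$, and then it is $\varphi_i-\varphi_j$. Proposition \ref{main} now yields the following.

\begin{prop}\label{exact}
For $d_3=4$ and any $d_1,d_2>0$, the eigenvalues of the Chaplygin Hamiltonian {\rm(\ref{HC})}, counted with multiplicity, are
\[
E_{ij}=\lambda_i+\lambda_j-\tfrac14,\qquad0\le i<j,
\]
where $\lambda_i$ are the eigenvalues of {\rm(\ref{math})}. The separation constant is $\kappa=-\lambda_i\lambda_j$, and the eigenfunction is determined by $\mathcal S_0f=Q(s_1)Q(s_2)$ with $Q=\varphi_i-\varphi_j$.
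\end{prop}

For $(d_1,d_2)=(1,1),(1,3),(3,1),(3,3)$ the operator (\ref{math}) is the Mathieu operator with $q=b/2$. Its eigenvalues are $\mathsf a_{2i}$, $\mathsf a_{2i+1}$, $\mathsf b_{2i+1}$, $\mathsf b_{2i+2}$, respectively. These are the four parity sectors on a hemisphere, and together they give the formula in the Introduction.

\begin{rem}
Since $D_1-D_2=(s_1-s_2)z$, the same eigenfunction satisfies
\[
(s_1-s_2)\,\mathcal S_1f=(\lambda_j-\lambda_i)\bigl(\varphi_i(s_1)\varphi_j(s_2)-\varphi_j(s_1)\varphi_i(s_2)\bigr).
\]
So the system is equivalent to two noninteracting fermions with the one-particle Hamiltonian (\ref{math}).
\end{rem}

\begin{rem}
The ground state gives an independent check. Let $d_1=d_2=1$. At $b=0$ we have $f=1$ and $E=15/4$. The perturbation $-2V$ is itself an unperturbed eigenfunction, with energy gap $16$ and mean square $b^2/3$. Hence $E=15/4-b^2/48+O(b^4)$. The known expansions $\mathsf a_0=-q^2/2+O(q^4)$ and $\mathsf a_2=4+5q^2/12+O(q^4)$ give the same value.
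\end{rem}

\subsection{Quartic potential on the plane}
For real $a$ consider, on the quadrant $\xi_1,\xi_2>0$, the operator
\begin{equation}\label{quart}
-\partial_{\xi_1}^2-\partial_{\xi_2}^2+U+\frac{c_1}{\xi_1^2}+\frac3{4\xi_2^2},
\end{equation}
where
\[
U=8\xi_1^4+6\xi_1^2\xi_2^2+\xi_2^4+a(4\xi_1^2+\xi_2^2)=(4\xi_1^2+\xi_2^2)(a+2\xi_1^2+\xi_2^2).
\]
It quantizes the system with quartic potential considered in \cite{rom,ts}. We write its wave functions as $\xi_1^{(d_1-1)/2}\xi_2^{3/2}\chi$ and define it by closing the form
\begin{equation}\label{form}
\int\bigl(|\nabla\chi|^2+U|\chi|^2\bigr)\,\xi_1^{d_1-1}\xi_2^3\,d\xi
\end{equation}
on smooth compactly supported $\chi$ that are even in each variable. In the same way we define
\begin{equation}\label{anh}
-\partial_t^2+at^2+t^4+\frac{c_1}{t^2},\qquad t>0,
\end{equation}
with wave functions $t^{(d_1-1)/2}\chi$. Let $\epsilon_0<\epsilon_1<\dots$ be the eigenvalues of (\ref{anh}), and let $e_0\le e_1\le\dots$ be those of (\ref{quart}).

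We obtain (\ref{quart}) from (\ref{HC}) by concentrating near the point $(0,1,0)$. For small $\varepsilon>0$ put
\[
c_2=\varepsilon^{-6},\qquad2b=\varepsilon^{-6}-a\varepsilon^{-4},\qquad x_1=\sqrt2\,\varepsilon\xi_1,\qquad x_3=\varepsilon\xi_2 .
\]
Because $2-x_3^2=2x_1^2+2x_2^2+x_3^2$, we have the exact identity
\[
(2-x_3^2)\frac{c_2}{x_2^2}-2V=2c_2+2b+\varepsilon^{-2}U_\varepsilon,\qquad
U_\varepsilon=(4\xi_1^2+\xi_2^2)\Bigl(a+\frac{2\xi_1^2+\xi_2^2}{x_2^2}\Bigr)\ge U .
\]
Write $\psi=x_1^{(d_1-1)/2}x_3^{3/2}\chi$. Up to an additive constant of order $\varepsilon^2$, the operator $\varepsilon^2(\tilde H-2c_2-2b)$ has the form
\[
\int\Bigl(\varepsilon^2|\nabla_{\mathbb S^2}\chi|^2+\varepsilon^2|J_3\chi|^2+U_\varepsilon|\chi|^2\Bigr)x_1^{d_1-1}x_3^3\,d\Omega,
\]
where $d\Omega$ is the area element. After the measure is rescaled by a constant, the coefficients of this form and the ratio of the two measures converge, uniformly on bounded sets of $\xi$, to the coefficients of (\ref{form}) and to $1$.

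Let $e_n(\varepsilon)$ be the $n$-th eigenvalue of this form. The min-max principle with compactly supported test functions gives $\limsup_{\varepsilon\to0}e_n(\varepsilon)\le e_n$.

For the lower bound take a smooth radial partition $\theta_1^2+\theta_2^2=1$, with $\theta_1$ supported in $|\xi|\le2R$, $\theta_2$ supported in $|\xi|\ge R$, and gradients $O(1/R)$. The form of $\chi$ equals the sum of the forms of $\theta_1\chi$ and $\theta_2\chi$, up to an error $O(R^{-2})\|\chi\|^2$. For $\theta_1\chi$ we use the uniform convergence, and for $\theta_2\chi$ we use $U_\varepsilon\ge U$. The min-max principle gives
\[
\liminf_{\varepsilon\to0}e_n(\varepsilon)\ge\min\Bigl(e_n,\ \inf_{|\xi|\ge R}U\Bigr)-CR^{-2}.
\]
Letting $R\to\infty$, we obtain $e_n(\varepsilon)\to e_n$.

The same argument applies to (\ref{math}). With $\sin\tau=\varepsilon t$ we have
\[
\frac{c_2}{\cos^2\tau}+b\cos2\tau=c_2+b+\varepsilon^{-2}t^2\Bigl(a+\frac{t^2}{\cos^2\tau}\Bigr),
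\]
so $\varepsilon^2(\lambda_i-c_2-b)\to\epsilon_i$. The $n$ lowest sums $\lambda_i+\lambda_j$ with $i<j$ involve only indices $j\le n$. We may therefore pass to the limit in Proposition \ref{exact}, which gives the last result.

\begin{prop}
For every real $a$ and every $d_1>0$, the eigenvalues of the two-dimensional oscillator {\rm(\ref{quart})}, counted with multiplicity, are
\[
\epsilon_i+\epsilon_j,\qquad0\le i<j .
\]
In particular, for $c_1=0$ its spectrum on the half-plane $\xi_2>0$ consists of the sums of two distinct levels of equal parity of $-\partial_t^2+at^2+t^4$ on the line.
\end{prop}

\section{Conclusion}
The simultaneous separation of the Neumann and Chaplygin systems persists in quantum mechanics. The two separating transforms have the same kernel and differ only in a power of $x_3$. The admissible solutions of the separated equations account for all eigenvalues and eigenfunctions. At $c_3=3/4$ the Chaplygin spectrum reduces to that of a single Sturm--Liouville operator, and so does the spectrum of its limit on the plane.

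We have not treated the additional potential $x_3^{-6}-x_3^{-4}$ allowed in \cite{ts}, which changes the behaviour of the wave functions at the equator. Nor have we treated the H\'enon--Heiles and Kowalevski systems, or spheres of higher dimension.

\end{document}
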